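\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\loc}{{\mathrm{loc}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Fundamental Solutions by a Logarithmic Substitution]{A Logarithmic Construction of the Fundamental Solution for Square-Dini Coefficients and Singular Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maz'ya and McOwen proved that an elliptic operator $\cL=a_{ij}\partial_i\partial_j+b_k\partial_k$ in dimension $n\geq 3$, with square-Dini leading coefficients and a mildly singular drift, has a fundamental solution asymptotic to the Levi function, provided that a certain singular integral converges at each point. We give a short proof. The singular solution is sought as $|x|^{2-n}e^{\psi}$. One contraction produces $\psi$, one integration of its spherical mean gives its asymptotics, and the divergence theorem identifies the delta function.
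\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}\label{sec:0}

Let $U\subset\RR^n$ be open, where $n\geq 3$, and let
\begin{equation}\label{L}
\cL u=a_{ij}(x)\,\partial_i\partial_j u+b_k(x)\,\partial_k u\quad\hbox{for}\ x\in U.
\end{equation}
Repeated indices are summed, the coefficients are real and measurable, and $\bA_x=(a_{ij}(x))$ is symmetric and positive definite at every point. We call $F(x,y)$ a {\it fundamental solution} if $F(x,\cdot)\in L^1_\loc(U)$ for every $x\in U$ and
\begin{equation}\label{LF=delta}
-\cL F(\cdot,y)=\delta(\cdot-y)\quad\hbox{in $U$, for every}\ y\in U,
\end{equation}
in the sense of \eqref{pairing} below. The model is the {\it Levi function}
\begin{equation}\label{Levi}
\Gamma_y(x)=\frac{\langle \bA_y^{-1}(x-y),x-y\rangle^{\frac{2-n}{2}}}{(n-2)\,|S^{n-1}|\,\sqrt{\det\bA_y}},
\end{equation}
which is the fundamental solution of $a_{ij}(y)\partial_i\partial_j$. For the Laplacian with pole at the origin we write $\Gamma(x)=|x|^{2-n}/((n-2)|S^{n-1}|)$.

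Maz'ya and McOwen constructed fundamental solutions asymptotic to \eqref{Levi}, first without drift \cite{MM1} and then with a drift that may be unbounded at the origin \cite{MM2}. Their modulus of continuity $\om$ is only required to satisfy the {\it square-Dini condition}
\begin{equation}\label{squareDini}
\sigma(r):=\int_0^r\om^2(s)\,\frac{ds}{s}<\infty .
\end{equation}
The purpose of this paper is to give a simpler proof of their main result, \cite[Theorem 3]{MM2}, which is also Theorem 3 below.

We keep the standing assumptions of \cite{MM2}: $\om$ is positive and nondecreasing, and $\om(r)\,r^{\kappa-1}$ is nonincreasing for some $\kappa\in(0,1)$. Taking $\om$ constant for $r\geq1$, we then have
\begin{equation}\label{om}
\om(tr)\leq\max(1,t^{1-\kappa})\,\om(r)\quad\hbox{for all}\ r,t>0,
\end{equation}
and $\om(r)\to0$ as $r\to0$ by \eqref{squareDini}. Let $B_r(y)$ be the open ball with center $y$ and radius $r$. Let $M_p(u,r;y)$ be the $L^p$-norm of $u$ on the annulus $r<|x-y|<2r$ with respect to normalized Lebesgue measure, and put
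\[
M_{2,p}(u,r;y)=M_p(u,r;y)+r\,M_p(Du,r;y)+r^2M_p(D^2u,r;y).
\]
The center is omitted when $y=0$. The letter $c$ stands for constants that may change from line to line, and we fix any two exponents with
\[
n/2<q<n<p<\infty .
\]

We begin with a pole at the origin, and suppose that
\begin{equation}\label{normalized}
|a_{ij}(x)-\delta_{ij}|+|x|\,|b_k(x)|\leq c\,\om(|x|)\quad\hbox{for small}\ |x|>0.
\end{equation}
Writing $\overline f(r)$ for the mean of $f$ over the sphere $|x|=r$, we set
\begin{equation}\label{def:I}
H(x)={\rm tr}\,\bA_x-n\,\frac{\langle\bA_x x,x\rangle}{|x|^2}+\langle b(x),x\rangle,
\qquad I(r)=\int_r^\e\overline H(s)\,\frac{ds}{s}.
\end{equation}
This $I$ is the singular integral of \cite{MM2}; a different choice of the small number $\e>0$ changes it by a constant. By \eqref{normalized} we have $|H(x)|\leq c\,\om(|x|)$, so $I(r)=o(|\log r|)$ as $r\to0$.

\begin{theorem}\label{th:1}
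Assume \eqref{normalized}. If $\e>0$ is small enough, there is a function $\psi\in W^{2,p}_\loc(\RR^n\backslash\{0\})$ such that $Z=\Gamma e^{\psi}$ satisfies $\cL Z=0$ a.e.\ in $B_\e\backslash\{0\}$, and for $0<|x|=r<\e$,
\begin{subequations}\label{est:psi}
\begin{gather}
r\,|D\psi(x)|+r^2M_p(D^2\psi,r)\leq c\,\om(r),\label{est:Dpsi}\\
|\psi(x)-I(r)|\leq c\,(\om(r)+\sigma(r)).\label{est:psi-I}
\end{gather}
\end{subequations}
\end{theorem}

The coefficients are too rough to multiply a general distribution. Following \cite[Section 2]{MM2}, for $u\in W^{2,q}_\loc(U\backslash\{y\})$ and $\phi\in C^1_0(U)$ we define
\begin{equation}\label{pairing}
\begin{aligned}
\langle\cL u,\phi\rangle=\lim_{r\to0}\int_{|x-y|>r}\Big[&(a_{ij}(x)-a_{ij}(y))\,\partial_i\partial_ju\,\phi\\
&-a_{ij}(y)\,\partial_iu\,\partial_j\phi+b_k\,\partial_ku\,\phi\Big]\,dx
\end{aligned}
\end{equation}
whenever the limit exists. If $u$ is of class $W^{2,q}$ near the support of $\phi$, this is just $\int\phi\,\cL u\,dx$.

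\begin{theorem}\label{th:2}
In Theorem \ref{th:1}, suppose that $e^{I(r)}\to m\in[0,\infty)$ as $r\to0$. Then $M_{2,p}(Z-m\Gamma,r)=o(r^{2-n})$ as $r\to0$, and $-\cL Z=m\,\delta$ in $B_\e$.
\end{theorem}

For a general pole $y$, put $\bJ=\bA_y^{-1/2}$. In the coordinates $\xi=\bJ(x-y)$, the operator $\cL$ has the coefficients
\begin{equation}\label{tilde}
\widetilde\bA_\xi=\bJ\bA_x\bJ,\qquad\widetilde b(\xi)=\bJ\,b(x),
\end{equation}
and $\widetilde\bA_0$ is the identity. We let $I_y$ be the integral \eqref{def:I} for these coefficients:
\begin{equation}\label{def:I_y}
I_y(r)=\frac{1}{|S^{n-1}|}\int_{r<|\xi|<\e}\left({\rm tr}\,\widetilde\bA_\xi-n\,\frac{\langle\widetilde\bA_\xi\,\xi,\xi\rangle}{|\xi|^2}+\langle\widetilde b(\xi),\xi\rangle\right)\frac{d\xi}{|\xi|^n},
\end{equation}
where $\e$ may depend on $y$. The main result is the following.

\begin{theorem}[Maz'ya and McOwen]\label{th:3}
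Let $U$ contain the origin, and let the $a_{ij}$ be continuous in $U$ with a modulus of continuity $\om$ satisfying \eqref{squareDini}. Let $b$ be locally bounded in $U\backslash\{0\}$, with $|x|\,|b(x)|\leq c\,\om(|x|)$ near the origin. If $I_y(r)$ has a finite limit $I_y(0)$ as $r\to0$ for every $y\in U$, then $\cL$ has a fundamental solution in $U$ such that, for every $y\in U$,
\begin{equation}\label{F-asym}
F(x,y)=\Gamma_y(x)\,(1+o(1))\quad\hbox{as}\ x\to y.
\end{equation}
\end{theorem}

The integral \eqref{def:I_y} is the one on which the proof in \cite{MM2} rests; it is called $\widetilde I$ in the proof of Corollary 1 there. The introduction of \cite{MM2} displays a transcription of it into the original variables, which agrees with \eqref{def:I_y} when $\bA_y$ is the identity but not in general. The next example shows that the hypothesis has to be read as in \eqref{def:I_y}. It is not used in the proofs.

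\medskip\noindent
{\bf Example.} Let $U=B_{1/2}$, and let $\bA_x=\bJ^{-2}$ be constant and not a multiple of the identity. Let $w(x)\not\equiv0$ be the component of $\bJ^2x$ orthogonal to $\bJ x$, and take
\[
b(x)=\frac{w(x)}{|x|^2\log(1/|x|)},\qquad\om(r)=\frac1{\log(e^2/r)}\quad\hbox{for}\ r\leq 1.
\]
The transcribed formula integrates $\langle\bJ b(z),z-y\rangle$ against $|z-y|^{-n}dz$. This function of $z$ vanishes if $y=0$ and is $O(|z-y|)$ if $y\neq0$, so the integral converges for every $y$. However, for $y=0$,
\[
\langle\widetilde b(\xi),\xi\rangle=\langle b(x),\bJ^2x\rangle=\frac{|w(x)|^2}{|x|^2\log(1/|x|)},
\]
so $I_0(r)\to+\infty$. Corollary \ref{co:1} below then gives a solution $Z_0$ with $|x|^{n-2}Z_0(x)\to\infty$ as $x\to0$. If $u=O(|x|^{2-n})$ solves $\cL u=0$ in a punctured neighborhood of the origin, the maximum principle applied to $u-tZ_0$, with $t\downarrow0$, shows that $u$ is bounded above near $0$. Thus \eqref{F-asym} cannot hold at $y=0$.

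\medskip
Theorems 1, 2 and 3 are proved in the sections with the same numbers, and two linear facts are proved in the appendices. No result of \cite{MM1} or \cite{MM2} is assumed. The only elliptic theory we quote is that of strong solutions with bounded coefficients, from \cite[Chapter 9]{GT}.

We end by comparing the argument with earlier work. In \cite{MM1} and \cite{MM2}, the solution $Z$ is split into its spherical mean and a remainder, which satisfy a coupled ODE and PDE. The ODE is solved with an integrating factor and substituted into the PDE. The resulting integral equation is estimated term by term, in a norm that involves $e^{I(r)}$, and each piece of $Z$ is then tested separately in \eqref{pairing}. The substitution $Z=\Gamma e^\psi$ removes these steps. The equation for $\psi$ contains only derivatives of $\psi$, and their size is governed by $\om$ however $I$ behaves. So the existence proof involves neither $I$ nor spherical means, and $I$ appears afterwards from one integration. We do not reprove the classification of singular solutions in the second half of \cite[Theorem 1]{MM2}, which plays no part in Theorem 3.

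To pass from a small ball to $U$ we cut off and correct, as in \cite{MM2}. Here we supply two points that the statement calls for and that are not discussed there. Ellipticity may degenerate at $\partial U$, so the coefficients need not extend to a larger domain; and $F(x,\cdot)$ has to be locally integrable.

The logarithmic, or Riccati, substitution is a classical tool for ordinary differential equations. Theorem \ref{th:1} is an analogue of the formula $u=\exp(t+\frac12\int_0^tV+o(1))$ for a solution of $u''=(1+V)u$ with $V\in L^2$: cf.\ Bellman \cite{B} and Hartman and Wintner \cite{HW}. The use of $L^p$-means on annuli comes from \cite{KM} and \cite{MM1}, and the kernel $\Gamma(x-z)-\Gamma(x)$ of Appendix \ref{App1} also occurs in \cite{MM1}. The exhaustion in Appendix \ref{App2} follows an idea of Li and Tam \cite{LT}; see \cite{GP} for nonsymmetric operators. Dong, Kim and Lee \cite{DKL} obtain \eqref{F-asym} for the Green's function when $b=0$ and the $a_{ij}$ have Dini mean oscillation, a condition that does not follow from those of Theorem \ref{th:3} (see \cite{MM2}).

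\section{The singular solution $Z=\Gamma e^\psi$}\label{sec:1}

In this section we prove Theorem \ref{th:1} and then transfer it to a general pole. Let $\gamma=D\Gamma/\Gamma=(2-n)\,x/|x|^2$, and introduce the model operator
\[
\cP\psi:=\Gamma^{-1}\Delta(\Gamma\psi)=\Delta\psi+2\gamma_i\,\partial_i\psi\quad\hbox{in}\ \RR^n\backslash\{0\}.
\]
Let $X$ be the Banach space of functions $f$ that vanish outside $B_1$ and satisfy
\[
\|f\|:=\sup_{r>0}\frac{r^2M_p(f,r)}{\om(r)}<\infty .
\]
Proposition \ref{pr:1} in Appendix \ref{App1} gives an explicit linear map $T:X\to W^{2,p}_\loc(\RR^n\backslash\{0\})$ such that $\cP Tf=f$ and
\begin{equation}\label{est:T}
r\,|DTf(x)|+r^2M_p(D^2Tf,r)\leq c\,\om(r)\,\|f\|\quad\hbox{for}\ |x|=r>0 .
\end{equation}

\medskip\noindent
{\bf Proof of Theorem 1.} For $Z=\Gamma e^\psi$ we have $\partial_kZ/Z=\gamma_k+\partial_k\psi$ and
\[
\frac{\partial_i\partial_jZ}{Z}=\frac{2-n}{|x|^2}\left(\delta_{ij}-n\,\frac{x_ix_j}{|x|^2}\right)+\partial_i\partial_j\psi+\gamma_i\,\partial_j\psi+\gamma_j\,\partial_i\psi+\partial_i\psi\,\partial_j\psi .
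\]
Hence $\cL Z=0$ is equivalent to
\begin{equation}\label{Riccati}
\cP\psi=(n-2)\,|x|^{-2}H-Q(\psi),
\end{equation}
where
\[
Q(\psi)=(a_{ij}-\delta_{ij})(\partial_i\partial_j\psi+2\gamma_i\,\partial_j\psi)+b_k\,\partial_k\psi+a_{ij}\,\partial_i\psi\,\partial_j\psi .
\]
So $\psi=Tf$ solves \eqref{Riccati} in $B_\e\backslash\{0\}$ if $f$ is a fixed point of
\[
\Phi(f)={\bf 1}_{B_\e}\left[(n-2)\,|x|^{-2}H-Q(Tf)\right].
\]

Since $|H|\leq c\,\om$, we have $\|\Phi(0)\|\leq R$ with $R$ independent of $\e$. Let $\|f\|,\|g\|\leq2R$ and $u=T(f-g)$. By \eqref{est:T}, both $|DTf|$ and $|DTg|$ are at most $c\,\om(|x|)/|x|$. Together with \eqref{normalized}, this gives
\begin{equation}\label{est:Q}
|Q(Tf)-Q(Tg)|\leq c\,\om(|x|)\left(|D^2u|+|x|^{-1}|Du|\right)\quad\hbox{in}\ B_\e\backslash\{0\},
\end{equation}
with $c$ independent of $\e$. Applying \eqref{est:T} to $u$, we get
\[
\|\Phi(f)-\Phi(g)\|\leq c\,\om(\e)\,\|f-g\| .
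\]
Choose $\e$ so that $c\,\om(\e)\leq1/2$. Then $\Phi$ maps the ball $\|f\|\leq2R$ into itself and is a contraction there. Its fixed point gives a solution $\psi$ of \eqref{Riccati} that satisfies \eqref{est:Dpsi}.

To obtain \eqref{est:psi-I}, take spherical means in \eqref{Riccati}. Since
\[
r\,\overline{\cP\psi}=r\,\overline\psi{}''+(3-n)\,\overline\psi{}'\quad\hbox{and}\quad I'=-\overline H/r,
\]
the result is
\begin{equation}\label{mean}
\frac{d}{dr}\left[r\,\overline\psi{}'-(n-2)\,(\overline\psi-I)\right]=-r\,\overline{Q(\psi)}\quad\hbox{for a.e.}\ r\in(0,\e),
\end{equation}
where the bracket is locally absolutely continuous. From \eqref{est:Q} with $g=0$ we have $s^2M_p(Q(\psi),s)\leq c\,\om^2(s)$ for $s\leq\e/2$. Summing over dyadic annuli, we find
\[
\int_0^r s\,\big|\overline{Q(\psi)}(s)\big|\,ds\leq c\sum_{j\geq1}\om^2(2^{-j}r)\leq c\,\sigma(r).
\]
So the bracket in \eqref{mean} equals a constant plus $O(\sigma(r))$. By \eqref{est:Dpsi}, both $r\,\overline\psi{}'(r)$ and $\psi(x)-\overline\psi(r)$ are $O(\om(r))$ for $|x|=r$. Therefore
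\[
\psi(x)=I(r)+C+O(\om(r)+\sigma(r))
\]
for some constant $C$. Replacing $\psi$ by $\psi-C$ affects neither \eqref{Riccati} nor \eqref{est:Dpsi}, and yields \eqref{est:psi-I}. $\Box$

\begin{corollary}\label{co:1}
Let the coefficients be as in Theorem \ref{th:3}, with no assumption on $I_y$. For each $y\in U$, the equation $\cL Z_y=0$ has a positive $W^{2,p}_\loc$-solution in a punctured neighborhood of $y$ such that
\[
Z_y(x)=\Gamma_y(x)\,\exp\big(I_y(|\bA_y^{-1/2}(x-y)|)+o(1)\big)\quad\hbox{as}\ x\to y.
\]
In particular, $Z_y(x)\to+\infty$ as $x\to y$.
\end{corollary}

\noindent
{\bf Proof of Corollary 1.} By \eqref{om}, the coefficients \eqref{tilde} satisfy \eqref{normalized} in the variable $\xi$, with a constant depending on $y$. For $y\neq0$ we use here that $b$ is bounded near $y$ and that $r\leq c\,\om(r)$ for $r\leq1$. Let $\widetilde Z(\xi)$ be the solution given by Theorem \ref{th:1}, and put
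\begin{equation}\label{def:Z_y}
Z_y(x)=(\det\bA_y)^{-1/2}\,\widetilde Z(\bJ(x-y)).
\end{equation}
The asymptotic formula follows from \eqref{est:psi-I}, and the last assertion from $I_y(r)=o(|\log r|)$. $\Box$

\section{Identifying $-\cL Z$ as a multiple of $\delta$}\label{sec:2}

Here we prove Theorem \ref{th:2} and its version for a general pole. The point is that, for a solution, the integrand in \eqref{pairing} is a divergence.

\medskip\noindent
{\bf Proof of Theorem 2.} By \eqref{est:psi}, as $|x|=r\to0$ we have
\[
e^{\psi(x)}\to m,\qquad r\,|De^{\psi}(x)|\to0,\qquad r^2M_p(D^2e^\psi,r)\to0 .
\]
Since $Z-m\Gamma=\Gamma\,(e^\psi-m)$, it follows that $M_{2,p}(Z-m\Gamma,r)=o(r^{2-n})$, and that $DZ=m\,D\Gamma+o(r^{1-n})$ uniformly on $|x|=r$.

Let $\phi\in C^1_0(B_\e)$. With $y=0$ and $a_{ij}(0)=\delta_{ij}$, the integrand in \eqref{pairing} is
\[
\phi\,\cL Z-{\rm div}(\phi\,DZ)=-{\rm div}(\phi\,DZ).
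\]
Because $\partial_r\Gamma=-r^{1-n}/|S^{n-1}|$, the divergence theorem gives
\[
\langle\cL Z,\phi\rangle=\lim_{r\to0}\int_{|x|=r}\phi\,\partial_rZ\,dS=-m\,\phi(0).\quad\Box
\]

\begin{corollary}\label{co:2}
If $I_y(0)$ exists and is finite, then $F_y:=e^{-I_y(0)}Z_y$ satisfies $-\cL F_y=\delta(\cdot-y)$ in a neighborhood of $y$. Moreover, $F_y(x)/\Gamma_y(x)\to1$ as $x\to y$, and
\begin{equation}\label{est:F_y}
M_{2,p}(F_y-\Gamma_y,r;y)=o(r^{2-n})\quad\hbox{as}\ r\to0.
\end{equation}
\end{corollary}

\noindent
{\bf Proof of Corollary 2.} Apply Theorem \ref{th:2} to $\widetilde Z$ with $m=e^{I_y(0)}$, and return to the variable $x$. In \eqref{pairing}, the Jacobian cancels the factor $(\det\bA_y)^{-1/2}$ of \eqref{def:Z_y}. The excised balls become ellipsoids, but this does not affect the limit: by \eqref{est:F_y}, the absolute value of the integrand has integral $O(\om(r))$ over $r<|x-y|<2r$. $\Box$

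\section{The fundamental solution in $U$}\label{sec:3}

\noindent
{\bf Proof of Theorem 3.} We treat each component of $U$ separately and set $F(x,y)=0$ when $x$ and $y$ lie in different components. So let $U$ be connected, though perhaps no longer containing the origin, and fix $x_0\in U$. Let $S$ be the right inverse of $-\cL$ given by Proposition \ref{pr:2} in Appendix \ref{App2}.

For $y\in U$, choose $\chi_y\in C_0^\infty(U)$ equal to $1$ near $y$. Take its support inside the neighborhood in Corollary \ref{co:2} and disjoint from $\{0,x_0\}\backslash\{y\}$. The function $g_y=\cL(\chi_yF_y)$, computed pointwise in $U\backslash\{y\}$, vanishes near $y$, has compact support, and belongs to $L^p$. Define
\begin{equation}\label{def:F}
F(\cdot,y)=\chi_yF_y+Sg_y .
\end{equation}
Corollary \ref{co:2} and a partition of unity give $-\cL(\chi_yF_y)=\delta(\cdot-y)-g_y$. Since $Sg_y\in W^{2,q}_\loc(U)$ and $-\cL Sg_y=g_y$, we obtain \eqref{LF=delta}. Since $Sg_y$ is continuous, we obtain \eqref{F-asym}.

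It remains to show that $F(x,\cdot)\in L^1_\loc(U)$ for each fixed $x$. Let $n'=n/(n-1)$. By Proposition \ref{pr:2}(a) and duality, there is $K\in L^{n'}_\loc(U)$ such that $Sf(x)=\int Kf\,dz$ for all $f\in L^n(U)$ with compact support. By Lebesgue's differentiation theorem, almost every $y\in U\backslash\{0,x_0,x\}$ satisfies
\begin{equation}\label{Lebesgue}
K(y+r\,\cdot)\to K(y)\quad\hbox{in $L^{n'}(B_2)$ as}\ r\to0 .
\end{equation}
It suffices to prove that $F(x,y)=K(y)$ for these $y$.

Take $\eta\in C^\infty(\RR^n)$ with $\eta=0$ in $B_1$ and $\eta=1$ outside $B_2$, and let $\eta_r(z)=\eta((z-y)/r)$. For small $r$, the function $u=\eta_r\chi_yF_y$ satisfies $-\cL u=f_r-g_y$, where $f_r$ equals $-\cL(\eta_rF_y)$ in $B_{2r}(y)$ and zero elsewhere. Proposition \ref{pr:2}(b) gives $u=Sf_r-Sg_y$. Since $\eta_r(x)=1$ for small $r$, we get
\begin{equation}\label{F=K}
F(x,y)=Sf_r(x)=\int_{B_2}K(y+r\zeta)\;r^nf_r(y+r\zeta)\,d\zeta .
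\end{equation}
By \eqref{est:F_y}, $r^{n-2}F_y(y+r\zeta)$ converges to $G(\zeta):=\Gamma_y(y+\zeta)$ in $W^{2,n}$ of the annulus $1<|\zeta|<2$. The rescaled coefficients $a_{ij}(y+r\zeta)$ and $r\,b_k(y+r\zeta)$ converge uniformly to $a_{ij}(y)$ and $0$. Hence
\[
r^nf_r(y+r\,\cdot)\to-a_{ij}(y)\,\partial_i\partial_j(\eta\,G)\quad\hbox{in}\ L^n(B_2).
\]
The integral of this limit is the flux of $-\bA_yDG$ through $\partial B_2$, which is $1$. Letting $r\to0$ in \eqref{F=K} and using \eqref{Lebesgue}, we conclude that $F(x,y)=K(y)$. $\Box$

\appendix

\section{An $L^p$-mean estimate for the model operator}\label{App1}

We use the operator $\cP$ and the space $X$ of Section \ref{sec:1}.

\begin{proposition}\label{pr:1}
For $f\in X$, the function
\[
Tf(x)=\int_{\RR^n}\left(1-\frac{|x|^{n-2}}{|x-z|^{n-2}}\right)\Gamma(z)\,f(z)\,dz
\]
belongs to $W^{2,p}_\loc(\RR^n\backslash\{0\})$, solves $\cP Tf=f$, and satisfies \eqref{est:T} with $c=c(n,p,\kappa)$.
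\end{proposition}

\noindent
{\bf Proof of Proposition 1.} Write $\psi=Tf$, so that
\[
\Gamma(x)\,\psi(x)=\int(\Gamma(x)-\Gamma(x-z))\,\Gamma(z)\,f(z)\,dz .
\]
As $z\to0$, the difference $\Gamma(x)-\Gamma(x-z)$ and its $x$-derivatives are $O(|z|)$, locally uniformly in $x\neq0$. The function $|z|\,\Gamma\,|f|$ is integrable, since its integral over $s<|z|<2s$ is at most $c\,s\,\om(s)\|f\|$. Thus, for any $\rho>0$, the part $|z|<\rho$ of the integral is harmonic in $|x|>\rho$. The remaining part is a multiple of $\Gamma$ minus the Newtonian potential of an $L^p$-function with compact support. By the Calder\'on--Zygmund theorem \cite[Theorem 9.9]{GT}, $\psi$ is locally in $W^{2,p}$ and $\Delta(\Gamma\psi)=\Gamma f$ away from the origin. That is, $\cP\psi=f$.

Differentiate under the integral defining $\psi$, and use the identity
\[
\left|\frac{x}{|x|^2}-\frac{x-z}{|x-z|^2}\right|=\frac{|z|}{|x|\,|x-z|}.
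\]
For $|x|=r$ this gives
\[
r\,|D\psi(x)|\leq c\,r^{n-2}\int\frac{|z|^{3-n}\,|f(z)|}{|x-z|^{n-1}}\,dz .
\]
Split the integral into the annuli $s<|z|<2s$, where $s=2^jr$ and $j\in\mathbb Z$. The exponent $p'=p/(p-1)$ satisfies $(n-1)p'<n$, so $M_{p'}(|x-\cdot|^{1-n},s)\leq c\,\max(r,s)^{1-n}$. By H\"older's inequality, $n\geq3$ and \eqref{om}, the $j$th annulus contributes at most $c\,\|f\|$ times
\[
\frac{r^{n-2}\,s\,\om(s)}{\max(r,s)^{n-1}}\leq2^{-|j|}\,\om(2^jr)\leq2^{-\kappa|j|}\,\om(r).
\]
Summing over $j$ gives $r\,|D\psi(x)|\leq c\,\om(r)\|f\|$.

It follows that, on the annulus $r/2<|x|<4r$, the oscillation of $\psi$ and the $L^p$-mean of $r^2\Delta\psi=r^2(f-2\gamma_i\,\partial_i\psi)$ are both at most $c\,\om(r)\|f\|$. The scaled interior $L^p$-estimate for the Laplacian \cite[Theorem 9.11]{GT}, applied to $\psi$ minus a constant, now gives the bound on $D^2\psi$. $\Box$

\section{A right inverse for $\cL$}\label{App2}

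Let the coefficients be as in Theorem \ref{th:3}, and let $U$ be connected. If $0\notin U$, all references to the origin are to be ignored. For open $\Omega\subset U\backslash\{0\}$, where $b$ is locally bounded, we use three facts from \cite{GT}.
\begin{itemize}
\item {\it Interior regularity} (Theorem 9.11, Lemma 9.16). If $u\in W^{2,q}_\loc(\Omega)$ and $\cL u\in L^n_\loc(\Omega)$, then $u\in W^{2,n}_\loc(\Omega)$. For $\Omega'\Subset\Omega''\Subset\Omega$ we have
\[
\|u\|_{W^{2,n}(\Omega')}\leq c\,(\|u\|_{L^n(\Omega'')}+\|\cL u\|_{L^n(\Omega'')}).
\]
\item {\it The strong maximum principle} (Theorem 9.6). If $\Omega$ is connected, and $u\in W^{2,n}_\loc(\Omega)$ satisfies $\cL u\geq0$ and attains its maximum, then $u$ is constant.
\item {\it Harnack's inequality} of Krylov and Safonov (Corollary 9.25). If $\Omega$ is connected and $E\subset\Omega$ is compact, then $\max_Eu\leq c\,\min_Eu$ for all nonnegative $u\in W^{2,n}_\loc(\Omega)$ with $\cL u=0$.
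\end{itemize}
The next two lemmas deal with the singularity of the drift.

\begin{lemma}\label{le:1}
Let $\Omega\Subset U$ be open. If $u\in C(\overline\Omega)\cap W^{2,n}_\loc(\Omega\backslash\{0\})$ and $\cL u\geq0$ a.e., then $\max_{\overline\Omega}u=\max_{\partial\Omega}u$.
\end{lemma}

\noindent
{\bf Proof of Lemma 1.} Otherwise the maximum points form a compact set $E\subset\Omega$. By the strong maximum principle $E\backslash\{0\}$ is open, so a point of $E$ of largest modulus must be $0$. Thus $E=\{0\}$. Let $Z_0$ be given by Corollary \ref{co:1}, and fix a small $\rho>0$. For $t>0$, the subsolution $u-tZ_0$ tends to $-\infty$ at the origin, so it is at most $\max_{\partial B_\rho}u$ in $B_\rho\backslash\{0\}$. Letting $t\to0$ and using continuity, we get $u(0)\leq\max_{\partial B_\rho}u$, a contradiction. $\Box$

\begin{lemma}\label{le:2}
For a smooth domain $\Omega\Subset U$, the operator $\cL$ is an isomorphism from $W^{2,q}(\Omega)\cap W^{1,q}_0(\Omega)$ onto $L^q(\Omega)$.
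\end{lemma}

\noindent
{\bf Proof of Lemma 2.} For $b=0$ this is \cite[Theorem 9.15]{GT}. By \eqref{squareDini} we have $b\in L^n(\Omega)$, and the H\"older and Sobolev inequalities give $\|b_k\partial_ku\|_{L^q}\leq c\,\|b\|_{L^n}\|u\|_{W^{2,q}}$. The map $b_k\partial_k$ is compact when $b$ is bounded, and so by approximation when $b\in L^n$. Hence $\cL$ is Fredholm of index zero. An element of its kernel is continuous on $\overline\Omega$ because $q>n/2$, and lies in $W^{2,n}_\loc(\Omega\backslash\{0\})$ by interior regularity. It vanishes by Lemma \ref{le:1}. $\Box$

\medskip
If the coefficients extend, with the same properties, to a neighborhood of a compact $\overline U$, then the inverse of $-\cL$ on a slightly larger smooth domain already has the properties listed next. In general we exhaust $U$.

\begin{proposition}\label{pr:2}
Fix $x_0\in U$. There is a linear map $S$ from the compactly supported functions in $L^n(U)$ to $W^{2,q}_\loc(U)\subset C(U)$ such that $-\cL Sf=f$ and:
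\begin{itemize}
\item[(a)] if $E\subset U$ is compact, then $\max_E|Sf|\leq c_E\|f\|_{L^n}$ for all $f$ supported in $E$;
\item[(b)] $S(-\cL u)=u$ for all $u\in W^{2,n}(U)$ with compact support in $U\backslash\{0,x_0\}$.
\end{itemize}
\end{proposition}

\noindent
{\bf Proof of Proposition 2.} Exhaust $U$ by smooth connected domains $U_1\Subset U_2\Subset\cdots$ containing $x_0$ and $0$. Let $f\in L^n$ vanish outside $U_j$. For $k>j$, let $u_k$ be the solution of $-\cL u_k=f$ in $U_k$ given by Lemma \ref{le:2}, and put $S_kf=u_k-u_k(x_0)$. We claim that
\begin{equation}\label{est:S_k}
\|S_kf\|_{W^{2,q}(U_j)}\leq c\,\|f\|_{L^n},
\end{equation}
where, as in the rest of the proof, $c$ may depend on $j$ but not on $k$ or $f$.

By linearity we may assume $f\geq0$. Lemma \ref{le:1}, applied in $U_k$ and in $U_k\backslash\overline{U_j}$, shows that $u_k\geq0$ and that $u_k$ attains its maximum $m_k$ in $\overline{U_j}$. So
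\[
w=m_k-u_k+u_{j+1}
\]
is a nonnegative solution of $\cL w=0$ in $U_{j+1}$, and $\min_{\overline{U_j}}w\leq\max u_{j+1}\leq c\,\|f\|_{L^n}$. Take $\chi\in C_0^\infty(U_{j+1})$ equal to $1$ on $U_j$, a compact neighborhood $E\subset U_{j+1}$ of its support, and a ball $B_\rho\Subset U_1$. By Lemma \ref{le:1}, $w$ has the same maximum and minimum on $E$ as on $E\backslash B_\rho$. Harnack's inequality in the connected set $U_{j+1}\backslash\{0\}$ therefore gives $\max_Ew\leq c\,\|f\|_{L^n}$. The function $\cL(\chi w)=2a_{ij}\,\partial_i\chi\,\partial_jw+w\,\cL\chi$ is supported away from the origin, so the interior estimate bounds it in $L^q$ by $c\,\|f\|_{L^n}$. By Lemma \ref{le:2}, $\chi w$ satisfies the same bound in $W^{2,q}(U_{j+1})$. Hence so does $u_k-m_k=u_{j+1}-w$ in $W^{2,q}(U_j)\subset C(\overline{U_j})$. Subtracting its value at $x_0$ proves \eqref{est:S_k}.

Each $L^n(U_j)$ is separable and each $W^{2,q}(U_j)$ is reflexive. By \eqref{est:S_k} and a diagonal argument, there is one subsequence along which $S_kf$ converges weakly in every $W^{2,q}(U_j)$, for every compactly supported $f\in L^n(U)$. The limit $Sf$ is linear in $f$, solves $-\cL Sf=f$, and satisfies (a). In case (b), uniqueness in Lemma \ref{le:2} gives $S_k(-\cL u)=u$ for all large $k$. $\Box$

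\begin{thebibliography}{9}

\bibitem{B} R.~Bellman, {\it Stability Theory of Differential Equations}, McGraw-Hill, New York, 1953.

\bibitem{DKL} H.~Dong, S.~Kim and S.~Lee, {\it Note on Green's functions of non-divergence elliptic operators with continuous coefficients}, arXiv:2201.03764.

\bibitem{GP} D.~Ganguly and Y.~Pinchover, {\it On Green functions of second-order elliptic operators on Riemannian manifolds: the critical case}, arXiv:1609.08200.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{HW} P.~Hartman and A.~Wintner, {\it Asymptotic integrations of linear differential equations}, Amer.\ J.\ Math.\ {\bf 77} (1955), 45--86.

\bibitem{KM} V.~Kozlov and V.~Maz'ya, {\it Differential Equations with Operator Coefficients}, Springer, Berlin, 1999.

\bibitem{LT} P.~Li and L.-F.~Tam, {\it Symmetric Green's functions on complete manifolds}, Amer.\ J.\ Math.\ {\bf 109} (1987), 1129--1154.

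\bibitem{MM1} V.~Maz'ya and R.~McOwen, {\it On the fundamental solution of an elliptic equation in nondivergence form}, arXiv:0806.4108.

\bibitem{MM2} V.~Maz'ya and R.~McOwen, {\it The fundamental solution of an elliptic equation with singular drift}, arXiv:2209.00058.

\end{thebibliography}

\end{document}
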